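# PERSISTENT INVARIANTS WITHOUT DUALITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Przytycki, Silver and Williams attach invariants $\beta,\tau\in\mathbb Z\Pi$ to a $3$-manifold $M$ with a free abelian cover. Their main theorem, obtained from Blanchfield duality, asserts that $\beta\tau$ divides $\Delta_0(H_1\tilde N)$ when $M$ embeds suitably in a $3$-manifold $N$. We replace duality by a maximal tree and an Euler characteristic.

The assertion as originally stated has exceptions. Under the original hypotheses we prove that $\beta\tau$ divides $\kappa\,\Delta_0(H_1\tilde N)$ for an explicit factor $\kappa$, and we show that the factor cannot be omitted. It equals $1$ whenever the original argument is valid, and in particular for tangles in links.

## 1. Introduction.

Suppose that one $3$-manifold is contained in another. How much of the homology of the first must survive in the second? The question goes back to a theorem of D. Krebes [**Kr99**]: if a link contains a $4$-tangle, then its determinant is a multiple of the greatest common divisor of the determinants of the two closures of the tangle. D. Ruberman [**Ru00**] explained this by passing to branched double covers. Using the linking pairing, he also showed that the torsion of $H_1M$ injects into $H_1N$ when $\partial M$ is connected and $H_1N$ is finite.

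J. Przytycki, D. Silver and S. Williams [**PSW05**] carried these ideas to free abelian covers. Their Theorem 2.2 yields factors of the Alexander polynomial of any link that contains a given $2n$-tangle. Its proof relies on the nondegeneracy of both Blanchfield pairings [**Bl57**], and on the behavior of elementary divisors when one discards elements with coprime annihilators. Silver and Williams later gave a short proof of Krebes's theorem by spanning forests [**SW17**], but it concerns only determinants. We know of no other proof of the general theorem.

We give a proof that uses no duality and no relative homology. After $N$ is collapsed suitably, every cellular $2$-cycle of its cover lies over $M$. It follows at once that a torsion class which bounds in $\tilde N$ already bounds in $\tilde M$, and the theorem is then a comparison of orders.

One correction is unavoidable. Theorem 2.2 of [**PSW05**] is false as stated: it fails for the exterior of a coordinate circle in the $3$-torus (Example 2.6). The cause is a component of the complement that is completely surrounded by $M$ and has infinite cyclic image in the deck group. Theorem 2.3 below keeps the original hypotheses and inserts one factor $g-1$ for each such component. When there are none, it is the original statement. The applications to tangles are unaffected, as we check in Section 3. All references to [**PSW05**] are to the arXiv version.

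The plan of studying the kernel of $H_1\tilde M\to H_1\tilde N$ and then comparing orders is taken from [**Ru00**] and [**PSW05**]. Merging tetrahedra along a tree is the classical construction of a spine, and the factors $g-1$ arise in the same way as in the formula of G. Torres [**To53**]. What is new here is the use of Lemma 2.5 in place of duality, together with the correction.

## 2. Persistence for submanifolds.

Throughout, $\Pi$ is a free abelian group with basis $x_1,\dots,x_d$, where $d\ge0$, and $\Lambda=\mathbb Z\Pi$. Modules are finitely generated over $\Lambda$, and $TH$ is the torsion submodule of $H$. If $H$ is presented with $q$ generators and at least $q$ relations, its *order* $\Delta_0(H)$ is the greatest common divisor of the $q\times q$ minors of the presentation matrix. Orders are defined up to units, and $\doteq$ means equality up to a unit.

The hypotheses are those of [**PSW05**]. Let $M\subset N$ be compact, connected, oriented $3$-manifolds. Write $N=M\cup M'$, where $M'$ is a compact $3$-manifold, possibly disconnected, that meets $M$ in a surface $\partial_+M\subset\partial M$. Let $\chi:H_1N\to\Pi$ be a homomorphism that is surjective on $H_1M$ and nontrivial on each component of $\partial N$. A tilde denotes the preimage in the cover $\tilde N$ determined by $\chi$. Put

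$$H=H_1\tilde M,\qquad T=TH,\qquad S=\operatorname{im}\,(H_1\partial_+\tilde M\to H).$$

**Definition 2.1.** [**PSW05**] The *torsion invariant* and the *boundary invariant* of $(M,\partial_+M)$ are
$$\tau=\Delta_0(T),\qquad \beta=\Delta_0\bigl(H/(T+S)\bigr).$$

**Definition 2.2.** A *cavity* is a component $W$ of $M'$ with $\partial W\subset M$. If $\chi(H_1W)$ is infinite cyclic, let $g_W$ be a generator. We set
$$\kappa=\prod_W\,(g_W-1),$$
the product being taken over the cavities for which $\chi(H_1W)$ is infinite cyclic. If there are none, then $\kappa=1$.

**Theorem 2.3.** *Let $M$, $N$ and $\chi$ be as above.*

(1) *If $\chi$ is trivial on every cavity, then $\beta\tau$ divides $\Delta_0(H_1\tilde N)$. If in addition $\Delta_0(H_1\tilde N)\ne0$, then $T$ injects into $H_1\tilde N$.*

(2) *In every case, $\beta\tau$ divides $\kappa\,\Delta_0(H_1\tilde N)$.*

Part (1) applies, for example, when $d=0$ or when every component of $M'$ reaches $\partial N$. Part (2) will follow from it by drilling out curves.

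The only algebra needed is the following textbook fact (see [**Kw96**]), whose proof we include.

**Lemma 2.4.** *The order of a module $B$ is nonzero if and only if $B$ is torsion. For any submodule $A\subset B$, we have $\Delta_0(B)\doteq\Delta_0(A)\,\Delta_0(B/A)$.*

**Proof.** Both conditions in the first statement say that a presentation matrix on $q$ generators has rank $q$. In the second statement, both sides therefore vanish unless $B$ is torsion. Localize at a prime element $p$ of $\Lambda$. Over the discrete valuation ring $\Lambda_{(p)}$ a presentation matrix can be diagonalized. Hence the exponent of $p$ in the order of a torsion module is the length of its localization, and length is additive. ∎

The chain modules of the cover of a finite cell complex are free over $\Lambda$, with one basis element for each cell downstairs. We say that a chain *lies in* $\tilde M$ if it involves only cells of $\tilde M$. Since $\Lambda$ has no zero divisors,

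$$\text{if }\lambda c\text{ lies in }\tilde M\text{ and }0\ne\lambda\in\Lambda,\text{ then }c\text{ lies in }\tilde M.\tag{2.1}$$

**Lemma 2.5.** *Suppose that $H_1\tilde N$ is torsion and that $\chi$ is trivial on every cavity. Then $N$ deformation retracts to a finite cell complex $Y$, with subcomplexes $M$ and $Y\cap M'$, such that every cellular $2$-cycle of $\tilde Y$ lies in $\tilde M$.*

**Proof.** Triangulate $N$ so that $M$ and $M'$ are subcomplexes. In each component $W$ of $M'$, choose a maximal tree of the dual graph and erase the triangles that it crosses. Tetrahedra glued along a tree form a ball, so $W$ now has a single $3$-cell.

If $W$ is not a cavity, some triangle of $\partial W$ is not in $M$. This triangle is a free face, and we collapse the $3$-cell through it. If $W$ is a cavity, we keep the cell. In that case $\tilde W$ consists of copies of the oriented manifold $W$. The boundary of each lifted cell is then a copy of $\partial W$, since the interior triangles cancel. Thus in the resulting complex $Y$, the boundary of every $3$-chain of $\tilde Y$ lies in $\tilde M$.

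Let $r_i$ be the $\Lambda$-rank of $H_i\tilde N$, and let $e$ denote Euler characteristic. No component of $\partial N$ is a sphere, so
$$r_0-r_1+r_2-r_3=e(N)=\tfrac12\,e(\partial N)\le0 .$$
By assumption $r_1=0$. If $d>0$, then $\tilde N$ is connected and noncompact, and $r_0=r_3=0$. If $d=0$, then $N$ is closed, and $r_0=r_3=1$. In both cases $r_2=0$.

So for each $2$-cycle $c$ of $\tilde Y$ there is a $\lambda\neq0$ such that $\lambda c$ is a boundary. Then $\lambda c$ lies in $\tilde M$, and by (2.1) so does $c$. ∎

**Proof of Theorem 2.3 (1).** We may assume that $\Delta_0(H_1\tilde N)\ne0$, so that Lemma 2.5 applies. Let $K$ be the kernel of $H\to H_1\tilde Y=H_1\tilde N$. We claim that
$$K\subset S\qquad\text{and}\qquad K\cap T=0 .$$

Represent an element of $K$ by a cycle $z=\partial b$, where $z$ lies in $\tilde M$ and $b$ is a $2$-chain of $\tilde Y$. Write $b=b_0+b'$ with $b_0$ in $\tilde M$ and $b'$ in $\tilde M'$. The cycle $z-\partial b_0=\partial b'$ lies in $\tilde M\cap\tilde M'=\partial_+\tilde M$. Hence $[z]\in S$.

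Suppose also that $[z]\in T$, say $\lambda z=\partial a$ with $\lambda\ne0$ and $a$ in $\tilde M$. Then $\lambda b-a$ is a $2$-cycle, so it lies in $\tilde M$. By (2.1), $b$ lies in $\tilde M$. Hence $[z]=0$, and the claim is proved.

Thus $T$ embeds in $H/K$, which embeds in $H_1\tilde N$. The quotient of $H/K$ by $T$ is $H/(T+K)$, which maps onto $H/(T+S)$. By Lemma 2.4,
$$\beta\tau\ \Big|\ \Delta_0\bigl(H/(T+K)\bigr)\,\Delta_0(T)\ \doteq\ \Delta_0(H/K)\ \Big|\ \Delta_0(H_1\tilde N).\qquad ∎$$

**Proof of Theorem 2.3 (2).** Let $W_1,\dots,W_k$ be the cavities on which $\chi$ is nontrivial. Inside each $W_i$, choose a simple closed curve $\gamma_i$ with $g_i=\chi(\gamma_i)\ne1$. Remove open tubular neighborhoods of these curves from $N$, and call the result $N_0$. The drilled components are no longer cavities, and $\chi$ is nontrivial on the new boundary tori. By part (1), $\beta\tau$ divides $\Delta_0(H_1\tilde N_0)$.

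We recover $\tilde N$ from $\tilde N_0$ by gluing in solid cylinders $D^2\times\mathbb R$. Hence $H_1\tilde N=H_1\tilde N_0/L$, where $L$ is generated by lifted meridians $\mu_1,\dots,\mu_k$. The deck transformation $g_i$ slides $\mu_i$ along its cylinder, so $(g_i-1)\mu_i=0$. Thus $L$ is a quotient of $\bigoplus_i\Lambda/(g_i-1)$, and Lemma 2.4 gives
$$\beta\tau\ \Big|\ (g_1-1)\cdots(g_k-1)\,\Delta_0(H_1\tilde N).\tag{2.2}$$

Now fix a prime $p$ of $\Lambda$. If $\chi(H_1W_i)$ is cyclic, take $g_i=g_{W_i}$. Otherwise, after a change of basis of $\Pi$, this group contains nontrivial powers $x_1^u$ and $x_2^v$. Since $x_1^u-1$ and $x_2^v-1$ are coprime, we can take $g_i$ with $p\nmid g_i-1$. With these choices, (2.2) shows that the exponent of $p$ in $\beta\tau$ is at most its exponent in $\kappa\,\Delta_0(H_1\tilde N)$. As $p$ was arbitrary, (2) follows. ∎

**Example 2.6.** The factor $\kappa$ cannot be omitted. Let $N=T^2\times S^1$, and let $\chi$ send the three coordinate circles to $x_1,x_2,x_3$. For a disk $D\subset T^2$, put
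$$M'=D\times S^1,\qquad M=(T^2-\operatorname{int}D)\times S^1,\qquad\partial_+M=\partial M .$$
All the hypotheses of Theorem 2.2 of [**PSW05**] hold. Since $\tilde N=\mathbb R^3$, we have $\Delta_0(H_1\tilde N)\doteq1$.

On the other hand, $\tilde M$ is the complement in $\mathbb R^3$ of a doubly periodic family of vertical tubes. Their meridians form a $\mathbb Z$-basis of $H$. The group $\langle x_1,x_2\rangle$ permutes this basis simply transitively, and $x_3$ fixes each element of it. Hence $H\cong\Lambda/(x_3-1)$, so that $\beta\doteq1$ and $\tau\doteq x_3-1$. The product $\beta\tau$ does not divide $1$. It is exactly $\kappa$.

**Example 2.7.** The same thing happens when $N$ has boundary. Let $N=D^2\times S^1$, with $\chi$ an isomorphism onto $\langle x\rangle$. Let $M'$ be a tubular neighborhood of a closed braid whose components wind $m_1,\dots,m_k$ times. Then $\tilde M$ is the product of a punctured disk with $\mathbb R$, and $x$ permutes the meridians as the braid permutes its strands. Hence $H\cong\bigoplus_i\Lambda/(x^{m_i}-1)$, and
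$$\beta\tau\doteq\prod_i(x^{m_i}-1)\doteq\kappa,\qquad\Delta_0(H_1\tilde N)\doteq1 .$$

**Remark 2.8.** The gap in [**PSW05**] is the assertion that $H_0(\tilde M',\partial_-\tilde M')$ is free, where $\partial_-M'=M'\cap\partial N$. In fact this module is the direct sum of the modules $\mathbb Z[\Pi/\chi(H_1W)]$ over all cavities $W$. It is free precisely under the hypothesis of Theorem 2.3 (1). The argument there requires only that each torsion element of this module be annihilated by a coprime family in $\Lambda$. That holds precisely when $\kappa=1$. So Theorem 2.3 gives the original conclusion in every case to which the original argument applies.

## 3. Tangles in links.

Let $\ell\subset S^3$ be a link, and let $B$ be a ball that meets $\ell$ in a $2n$-tangle $t$, with $n\ge1$. Closed components of $t$ are allowed. Write $E_\ell$ for the exterior of the link, and put $E_t=E_\ell\cap B$ and $\partial_+E_t=E_\ell\cap\partial B$. The divisibility statements below are those of [**PSW05**].

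**Corollary 3.1.** (1) *Suppose that $\chi:H_1E_\ell\to\Pi$ is nontrivial on each meridian and surjective on $H_1E_t$. Then the product $\beta\tau$ for $(E_t,\partial_+E_t)$ divides $\Delta_0(H_1\tilde E_\ell)$. If the latter is nonzero, then $TH_1\tilde E_t$ injects into $H_1\tilde E_\ell$.*

(2) *Let $M$ be the double cover of $B$ branched over $t$, with $\partial_+M=\partial M$ and $\Pi$ trivial. Then the integer $\beta\tau$ divides $\det(\ell)$.*

**Proof.** In (1), $M'$ is the exterior of the complementary tangle. It is connected, and its boundary includes the tubes around the strands, so it is not a cavity. In (2), let $N$ be the double cover of $S^3$ branched over $\ell$. Then $\Delta_0(H_1N)\doteq\det(\ell)$ (see [**Li97**]), and $\chi$ is trivial. In both cases Theorem 2.3 (1) applies. ∎

If $\chi$ sends every oriented meridian to $x$, then $\Delta_0(H_1\tilde E_\ell)$ is the one-variable Alexander polynomial of $\ell$. If every component of $\ell$ meets $B$, we may instead send the meridian of the $i$th component to $x_i$ and obtain the multivariable polynomial.

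When $n=2$, the integer $\beta\tau$ in (2) is the greatest common divisor of the determinants of the numerator and denominator closures of $t$. This is Ruberman's calculation [**Ru00**], recalled in Section 3 of [**PSW05**]. In that case Corollary 3.1 (2) is Krebes's theorem.

## References.

[**Bl57**] R. C. Blanchfield, *Intersection theory of manifolds with operators with applications to knot theory*, Annals of Math. **65** (1957), 340–356.

[**Kw96**] A. Kawauchi, A Survey of Knot Theory, Birkhäuser, Basel, 1996.

[**Kr99**] D. A. Krebes, *An obstruction to embedding 4-tangles in links*, J. Knot Theory Ramifications **8** (1999), 321–352.

[**Li97**] W. B. R. Lickorish, An Introduction to Knot Theory, Springer-Verlag, New York, 1997.

[**PSW05**] J. H. Przytycki, D. S. Silver and S. G. Williams, *3-manifolds, tangles and persistent invariants*, Math. Proc. Cambridge Philos. Soc. **139** (2005), 291–306; arXiv:math/0405465.

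[**Ru00**] D. Ruberman, *Embedding tangles in links*, J. Knot Theory Ramifications **9** (2000), 523–530.

[**SW17**] D. S. Silver and S. G. Williams, *Tangles and links: a view with trees*, arXiv:1710.10747 (2017).

[**To53**] G. Torres, *On the Alexander polynomial*, Annals of Math. **57** (1953), 57–89.
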